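\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\Ug}{\mathcal U^{ns,a}_{g,g}}
\newcommand{\Ut}{\widetilde{\mathcal U}^{ns,a}_{g,g}}
\newcommand{\Z}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}\newcommand{\BarE}{\operatorname{Bar}(E)}

\title{Curves from $A_\infty$-structures by gluing}
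\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk proved that, away from characteristics $2$ and $3$, curves of genus $g$ with $g$ marked points forming an ample non-special divisor, and with nonzero tangent vectors at these points, are classified by an affine scheme which also classifies minimal $A_\infty$-structures on a certain algebra $E_g$. We give a short proof by constructing the inverse map. It uses no Hochschild cohomology, cotangent complexes or obstruction theory, and it gives a bijection on isomorphism classes over every commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

A projective curve is glued from two simple pieces: the formal neighborhood of an ample divisor and the affine complement of this divisor. In this note we find both pieces inside an abstract $A_\infty$-structure and glue the structure back from them. This gives a direct proof of the main theorem of Polishchuk's paper \cite{P1}, which built on the work of Lekili and Perutz \cite{LP} in genus $1$ and on that of Fisette and Polishchuk \cite{FP}.

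Let us recall the setting. The stack $\Ug$ classifies reduced connected projective curves $C$ of arithmetic genus $g$ with distinct smooth points $p_1,\ldots,p_g$, such that $D=p_1+\ldots+p_g$ is ample and $H^1(C,\cO(D))=0$. Adding nonzero tangent vectors $v_i$ at the points $p_i$ gives a $\Gm^g$-torsor $\Ut\to\Ug$. For such a curve, the $\Ext$-algebra of $\cO_C\oplus\cO_{p_1}\oplus\ldots\oplus\cO_{p_g}$ is always the same algebra $E=E_g$. We view $E$ as a graded category with objects $O,P_1,\ldots,P_g$. It has a basis consisting of the identities and the morphisms
$$A_i:O\to P_i,\qquad B_i:P_i\to O,\qquad X_i=B_iA_i,\qquad Y_i=A_iB_i,$$
where $\deg A_i=0$ and $\deg B_i=1$. All other products of non-identity basis elements are zero.

For a commutative ring $R$, let $\cM_\infty(R)$ be the set of gauge equivalence classes of $R$-linear, minimal, strictly unital $A_\infty$-structures on $E$ extending its product. The dg-enhancement of the derived category attaches to a family $C\in\Ut(R)$ a class $a_\infty(C)\in\cM_\infty(R)$.

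\medskip\noindent
{\bf Theorem A.} {\it Let $g\ge1$.

\noindent
(i) Over $\Z[1/6]$ the stack $\Ut$ is an affine scheme of finite type, and $\Ug$ is its quotient stack by $\Gm^g$.

\noindent
(ii) For every commutative ring $R$, the map $a_\infty$ is a bijection from the set of isomorphism classes in $\Ut(R)$ to $\cM_\infty(R)$.

\noindent
Consequently, over $\Z[1/6]$, and in particular over any field of characteristic $\neq2,3$, the functor $\cM_\infty$ is an affine scheme of finite type and $a_\infty:\Ut\to\cM_\infty$ is an isomorphism of schemes.}
\medskip

This contains \cite[Thm.\ A]{P1}. The proof in \cite{P1} first shows that $\cM_\infty$ is representable, using the Hochschild cohomology of a cuspidal curve. It then compares six deformation functors at this curve by means of the cotangent complex and obstruction theory, and finally globalizes using a $\Gm$-action. The extension in \cite{P2} to more marked points, which we do not treat, follows the same plan; see also the book \cite{P5} for this circle of ideas. The work closest in spirit to ours is \cite{P4}, where a filtered algebra is extracted from a pair of spherical objects by iterated twists. The proof there that the algebra determines the $A_\infty$-structure again rests on a computation of Hochschild cohomology.

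Our proof of (ii) starts from an arbitrary $A_\infty$-structure and has three steps. First, inserting the elements $Y_i$ into the higher products gives a functor to complexes of modules over $\prod_iR[[t_i]]$. This plays the role of restriction to the formal neighborhood of $D$. Next, making the objects $P_i$ contractible turns the endomorphisms of $O$ into an ordinary algebra, which this functor embeds into $\prod_iR((t_i))$. So the algebra is commutative, and it is the algebra of functions on $C\setminus D$ for a curve $C$. Finally, the same computation shows that the $A_\infty$-structure is the homotopy fiber product of these two pieces, which is the \v Cech model of $C$.

The tools are not new. The second step uses Drinfeld's dg-quotient \cite{Dr}. The functor in the first step is the familiar one defined by the universal deformation of $P_i$ (cf.\ \cite{ELO}). Efimov \cite{E1,E2}, following an idea of Kontsevich, showed how to recover formal and punctured formal neighborhoods from dg-categories, and our gluing square is a relative of those in \cite{BL} and \cite{DG}. The \v Cech model with a formal neighborhood comes from \cite[Sec.\ 3]{P1}. Our proof of (i) is a shortened form of the one in \cite[Sec.\ 1]{P1}, and the description of curves by algebras of Laurent series is the Krichever correspondence (see \cite{SW}, \cite{P3}). What we add is that these constructions together invert $a_\infty$. No result of these papers is assumed. We use only standard facts on projective schemes, including cohomology and base change, and the spectral sequence of a filtered complex.

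In Section \ref{curves-sec} we describe curves by filtered algebras and prove (i). In Section \ref{models-sec} we set up dg-models and define $a_\infty$. Section \ref{inverse-sec} contains the main argument. Two standard facts on $A_\infty$-structures are proved in the Appendix, because we need them over a ring.

\medskip\noindent
{\it Conventions.} Everything is linear over a commutative ring $R$. Morphisms are composed from right to left, and $\cA(Z,Z')$ denotes the morphisms from $Z$ to $Z'$ in $\cA$. We put
$$\cH=\prod_{i=1}^gR((t_i)),\qquad \cH_+=\prod_{i=1}^gR[[t_i]],\qquad t=(t_1,\ldots,t_g).$$
A series in $t_i$ is viewed as an element of $\cH$ whose other components are zero. We filter $\cH$ by the submodules $t^{-n}\cH_+$, $n\ge0$.

\section{Non-special curves}\label{curves-sec}

\subsection{Curves and marked algebras}

An object of $\Ut(R)$ is a flat, proper, finitely presented $R$-scheme $C$ with disjoint sections $p_1,\ldots,p_g$ in its smooth locus and trivializations $v_i$ of $\cO(p_i)/\cO$, whose geometric fibers are as in the Introduction. We write $U=C\setminus D$. A {\it formal parameter} at $p_i$ is a generator $t_i$ of the ideal of $p_i$ in the completion of $C$ along $p_i$, such that $t_i^{-1}$ has polar part $v_i$. Formal parameters exist because the base is affine, and they give a Laurent expansion map $\cO(U)\to\cH$.

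Consider the graded algebra
$$\Gamma=R\oplus\bigoplus_{n\ge2}\bigoplus_{i=1}^gRu_i^n\ \subset\ R[u_1,\ldots,u_g]/(u_iu_j\mid i\ne j),\qquad \deg u_i=1.$$
It is generated by $x_i=u_i^2$ and $y_i=u_i^3$, with defining relations $x_ix_j=x_iy_j=y_iy_j=0$ for $i\ne j$ and $y_i^2=x_i^3$.

\begin{defi}
A {\it marked algebra} is a commutative algebra $W$ with an exhaustive algebra filtration $F_0\subset F_1\subset\ldots$ and an isomorphism of graded algebras $\gr W\simeq\Gamma$. A subalgebra $W\subset\cH$ is {\it non-special} if the map $W/R\to\cH/t^{-1}\cH_+$ is bijective.
\end{defi}

A non-special subalgebra is marked by the induced filtration and the rule $t_i^{-n}\mapsto u_i^n$. It is clear from the definition that one non-special subalgebra cannot properly contain another.

\begin{prop}\label{curves-prop}
(i) The functor $C\mapsto\cO(U)$ is an equivalence, compatible with base change, from $\Ut(R)$ to the groupoid of marked algebras.

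\noindent
(ii) Laurent expansion in any formal parameters identifies the marked algebra $\cO(U)$ with a non-special subalgebra of $\cH$. Every isomorphism of the marked algebra $\cO(U)$ with a non-special subalgebra arises in this way.
\end{prop}

\begin{proof}
(i) By cohomology and base change, $H^0(\cO(D))=R$ and $H^1(\cO(nD))=0$ for $n\ge1$. Hence the filtration $F_n=H^0(\cO(nD))$ of $\cO(U)$ has $F_0=F_1=R$ and $F_n/F_{n-1}=\bigoplus_iRv_i^n$ for $n\ge2$. Thus $\cO(U)$ is marked. Since $D$ is ample, $C=\Proj\bigoplus_nF_n$.

Conversely, for a marked algebra $W$ put $\cR=\bigoplus_nF_nT^n\subset W[T]$ and $C=\Proj\cR$. The algebra $\cR$ is a free $R$-module, and it is finitely presented because $\cR/(T)=\Gamma$ is. So $C$ is flat, proper and finitely presented, and its formation commutes with base change. The subscheme $D=\{T=0\}=\Proj\Gamma$ is a disjoint union of $g$ sections $p_i$, with complement $\Spec W$.

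Choose lifts $x_i\in F_2$ and $y_i\in F_3$ of $u_i^2$ and $u_i^3$. Let $V_i$ be the affine chart on which $x_iT^2$ and $y_iT^3$ are invertible, so that
$$\cO(V_i)=\bigcup_n\,(x_iy_i)^{-n}F_{5n}\subset W[(x_iy_i)^{-1}].$$
On this chart $y_iT/x_i$ is a unit of degree $1$, so $D\cap V_i=p_i$ is cut out by the nonzerodivisor $s_i=x_i/y_i$. The same holds on the fibers. Therefore $C$ is smooth along $D$, and $D$ is a Cartier divisor with $\cO(nD)=\cO(n)$, hence ample.

If $w\in F_n$, $n\ge 2$, has symbol $\sum c_ju_j^n$, then $s_i^nw$ is regular on $V_i$ and takes the value $c_i$ at $p_i$. It follows that $F_n=H^0(\cO(nD))$ for all $n\ge0$, and that the marking is the one defined by $v_i=s_i^{-1}$. When $R$ is a field, $W$ is reduced because $\Gamma$ is, and we have $h^0(\cO)=1$ and $h^0(\cO(nD))=ng+1-g$ for $n\ge1$. So the geometric fibers are reduced connected curves of arithmetic genus $g$ with $h^1(\cO(D))=0$. Thus $C\in\Ut(R)$, and the two constructions are mutually inverse.

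(ii) The first assertion holds because Laurent expansion sends the symbol $v_i^n$ to $t_i^{-n}$. For the second, let $W\subset\cH$ be non-special and keep the above notation. The projection $W\to R((t_i))$ sends $x_i$ and $y_i$ to the units $t_i^{-2}+\ldots$ and $t_i^{-3}+\ldots$. So it induces a homomorphism $\cO(V_i)\to R[[t_i]]$, which sends $s_i$ to $t_i+O(t_i^2)$. This identifies the completion $R[[s_i]]$ with $R[[t_i]]$, as required.
\end{proof}

\subsection{The Weierstrass normal form}

\begin{prop}\label{affine-prop}
Over $\Z[1/6]$, marked algebras have no nontrivial automorphisms and are classified by an affine scheme of finite type.
\end{prop}

\begin{proof}
Choose lifts $x_i,y_i$ as above and give them weights $2$ and $3$. Call the monomials $1$, $x_i^{k+1}$, $x_i^ky_i$ ($k\ge0$) {\it standard}. Those of weight $\le n$ form a basis of $F_n$. So there are unique relations
\begin{equation}\label{relations-eq}
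x_ix_j=\ldots,\quad x_iy_j=\ldots,\quad y_iy_j=\ldots\quad(i\ne j),\qquad y_i^2-x_i^3=\ldots,
\end{equation}
in which each right side is a combination of standard monomials of smaller weight than the left side. Call the relations {\it normalized} if the expression for $x_iy_j$ does not contain $x_i^2$, and the expression for $y_i^2-x_i^3$ contains none of $x_iy_i$, $x_i^2$, $y_i$.

We claim that exactly one choice of lifts gives normalized relations. The possible changes of lifts are
$$x_i\mapsto x_i+\lambda_i,\qquad y_j\mapsto y_j+\sum_i\mu_{ji}x_i+\nu_j.$$
For $i\ne j$, such a change adds $\mu_{ji}u_i^2$ to the class of $x_iy_j$ in $F_4/F_3$. So the first condition determines the $\mu_{ji}$ with $i\ne j$. The remaining changes preserve, for each $i$, the span of $1$ and the standard monomials with index different from $i$. Modulo this span, the last relation is a Weierstrass equation in $x_i,y_i$. Completing the square and the cube determines $\mu_{ii}$, $\nu_i$ and $\lambda_i$ uniquely. This proves the claim. In particular, every automorphism fixes these generators and so is trivial.

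Let $S$ be the polynomial ring over $\Z[1/6]$ in the finitely many coefficients of normalized relations, and let $W_S$ be the commutative $S$-algebra defined by these relations. They express any monomial through standard monomials of no greater weight, by induction on the weight and then on the degree in the $y_i$. Hence $W_S=M/N$, where $M$ is the free $S$-module on the standard monomials. Let $I\subset S$ be the ideal generated by the coordinates of all elements of $N$.

For a homomorphism $S\to R$, the standard monomials form a basis of $W_S\otimes_SR$ if and only if $I$ maps to zero. In that case the weight filtration makes $W_S\otimes_SR$ a marked algebra with the given normalized relations. Conversely, a marked algebra $W$ defines homomorphisms $S\to R$ and $W_S\otimes_SR\to W$. The latter takes a spanning set to a basis, so it is an isomorphism. Thus marked algebras are classified by $\Spec S/I$.
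\end{proof}

\section{Dg-models}\label{models-sec}

From now on all dg-categories have the objects $O,P_1,\ldots,P_g$, and all functors are the identity on objects.

\subsection{Models and $A_\infty$-structures}

The bar construction $\BarE=\bigoplus_{n\ge1}E[1]^{\otimes n}$ has a basis of composable words in the basis of $E$. A word is {\it degenerate} if it contains an identity. A minimal $A_\infty$-structure $m$ amounts to a coderivation $b$ of $\BarE$ of degree $1$ with $b^2=0$, whose components satisfy
$$b_1=0,\qquad b_2(a,a')=(-1)^{\deg a}aa',\qquad b_n=0\ \text{ on degenerate words for } n\ge3.$$
Here $\deg a$ is the degree in $E$. A gauge transformation is a coalgebra automorphism whose first component is the identity and whose other components vanish on degenerate words.

For a dg-category $\cA$, maps $\BarE\to\cA$ can be multiplied by the convolution product $*$, with Koszul signs. A map $f$ of degree $1$ is {\it unital} if it preserves identities and kills all longer degenerate words. An {\it $A_\infty$-functor} $(E,m)\to\cA$ is a unital map $f$ such that
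\begin{equation}\label{functor-eq}
df+fb+f*f=0.
\end{equation}

A {\it model} is a dg-category $\cA$ with an identification $H^*\cA=E$. The following facts are standard (see \cite{Ka}, \cite{Ke}, and the Appendix for proofs).

\begin{lem}\label{standard-lem}
(i) For every model $\cA$ there exist a minimal $A_\infty$-structure $m$ and an $A_\infty$-functor $(E,m)\to\cA$ inducing the identity on cohomology. The gauge class $[\cA]\in\cM_\infty(R)$ of $m$ is uniquely determined.

\noindent
(ii) For every $m$ there is an $A_\infty$-functor $(E,m)\to\cA_m$ to a dg-category, through which every other one factors by a unique dg-functor. It identifies each morphism complex of $\cA_m$ with the direct sum of the corresponding module in $E$ and a contractible complex. Moreover, $\cA_m$ is semi-free: it is free as a graded category on a sequence of generators, and the differential of each generator involves only earlier ones.
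\end{lem}

In particular, $[\cA_m]$ is the class of $m$, and a dg-functor between models inducing the identity on $E$ preserves the class. By universality, a gauge equivalence between $m$ and $m'$ gives an isomorphism of models $\cA_m\simeq\cA_{m'}$.

\subsection{Gluing}

Let $\pi_i\in\cH_+$ have $i$th component $t_i$ and all other components $1$. For a subalgebra $W\subset\cH$, consider the following dg-categories of complexes, where the two-term complexes are in degrees $-1$ and $0$:
\begin{align*}
\cB:&\quad O=\cH_+, && P_i=[\pi_i\cH_+\hookrightarrow\cH_+], &&\text{with $\cH_+$-linear maps;}\\
\cD_W:&\quad O=W, && P_i=[W\xrightarrow{\id}W], &&\text{with $W$-linear maps.}
\end{align*}
Extension of scalars embeds both of them into $\cD:=\cD_{\cH}$. In $\cD_W$ the object $P_i$ has the obvious contraction $\kappa_i$, with $d\kappa_i=\id$. So the only cohomology of $\cD_W$ is $H^0\cD_W(O,O)=W$.

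Let $\alpha_i\in\cB^0(O,P_i)$ and $\beta_i\in\cB^1(P_i,O)$ be the multiplications by $1$ and by $\pi_i^{-1}$. Since $P_i$ is a free resolution of $\cH_+/(\pi_i)$, the formulas $A_i\mapsto\alpha_i$, $B_i\mapsto\beta_i$ define a functor
$$\rho:E\to H^*\cB,$$
which is bijective on morphisms for every pair of objects except $(O,O)$.

For dg-functors $\gamma_1:\cC_1\to\cD$ and $\gamma_2:\cC_2\to\cD$, we denote by $\cC_1\times^h_{\cD}\cC_2$ the homotopy fiber product. Its morphisms of degree $n$ are the triples $(a,c,z)\in\cC_1^n\oplus\cC_2^n\oplus\cD^{n-1}$, and
\begin{align*}
d(a,c,z)&=\bigl(da,\ dc,\ \gamma_2(c)-\gamma_1(a)-dz\bigr),\\
(a,c,z)(a',c',z')&=\bigl(aa',\ cc',\ (-1)^n\gamma_1(a)z'+z\gamma_2(c')\bigr).
\end{align*}
This is a shifted cone, so it preserves quasi-isomorphisms over $\cD$. We put
$$\cK_W=\cB\times^h_{\cD}\cD_W.$$

\begin{lem}\label{truncation-lem}
Let $\cC\to\cD$ be a dg-functor that is injective on cohomology, with image $W\subset\cH$. Then $\cB\times^h_{\cD}\cC$ and $\cK_W$ are connected by a chain of quasi-isomorphisms commuting with the projections to $\cB$.
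\end{lem}

\begin{proof}
Let $\tau_{\le0}$ denote the dg-subcategory of morphisms of negative degree and cocycles of degree $0$. Let $\cD'$ be the preimage of $W$ under $\tau_{\le0}\cD\to H^0\cD$. The functors
$$\cC\leftarrow\tau_{\le0}\cC\to\cD'\leftarrow\tau_{\le0}\cD_W\to\cD_W$$
are quasi-isomorphisms over $\cD$. Now apply $\cB\times^h_{\cD}(-)$.
\end{proof}

\subsection{The $A_\infty$-structure of a curve}\label{cech-sec}

Let $C\in\Ut(R)$. Choose formal parameters and put $W=\cO(U)\subset\cH$. Let $V\supset D$ be an affine open subset, for instance the nonvanishing locus of the section $x_1+\ldots+x_g$ of $\cO(2D)$.

The derived morphisms between the sheaves $\cO_C$ and $\cO_{p_i}$ are computed by the \v Cech dg-category of the complexes $\cO_C$ and $[\cO(-p_i)\to\cO_C]$ for the covering $(V,U)$. This is the homotopy fiber product of the morphisms on $V$ and on $U$ over those on $U\cap V$. Completion along $D$ maps it to $\cK_W$. This map is a quasi-isomorphism, since completion does not change the module of polar parts $\mathcal F(U\cap V)/\mathcal F(V)$ of a vector bundle $\mathcal F$.

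The identification of the $\Ext$-algebra $H^*\cK_W$ with $E$ is given by
$$A_i=(\alpha_i,\alpha_i,0),\qquad B_i=(\beta_i,0,\beta_i\kappa_i).$$
Indeed, the projection $\cK_W\to\cB$ is a quasi-isomorphism for every pair of objects except $(O,O)$. For this pair we have $H^0=R$ and $H^1=\cH/(W+\cH_+)$, and the products $B_iA_i$ are the classes of the $t_i^{-1}$, which form a basis of $H^1$. Since the $A_i$ and $B_i$ generate $E$, {\it this is the only identification for which the projection to $\cB$ induces $\rho$}.

The resulting model depends only on $(C,p_\bullet,v_\bullet)$, and by definition
$$a_\infty(C)=[\cK_W].$$
This is compatible with a base change $R\to R'$: compose an $A_\infty$-functor $(E,m)\to\cK_W$ with the natural map to the model of $C_{R'}$ and extend it $R'$-linearly.

\section{From $A_\infty$-structures to curves}\label{inverse-sec}

Throughout Sections \ref{formal-sec} and \ref{affine-sec} we fix a minimal $A_\infty$-structure $m$ on $E$.

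\subsection{The formal neighborhood}\label{formal-sec}

\begin{lem}\label{formal-lem}
There is a dg-functor $\phi:\cA_m\to\cB$ inducing $\rho$ on cohomology.
\end{lem}

\begin{proof}
For each object $Z$ consider the graded $\cH_+$-module
$$M(Z)=\bigoplus_iE(P_i,Z)[1]\otimes R[[t_i]].$$
For $n\ge0$ define $\cH_+$-linear maps between these modules by
$$f(a_1,\ldots,a_n)(e)=\sum_{k\ge0}b_{n+1+k}(a_1,\ldots,a_n,e,\underbrace{Y_i,\ldots,Y_i}_{k})\,(-t_i)^k,\qquad e\in E(P_i,Z)[1].$$
The element $Y_i$ has degree $0$ in $E[1]$, and $b_k(Y_i,\ldots,Y_i)=0$ because $E$ is zero in degree $2$. Therefore the $A_\infty$-identities for the words $(a_1,\ldots,a_n,e,Y_i,\ldots,Y_i)$ say precisely that the map with $n=0$ is a differential on $M(Z)$, and that the maps with $n\ge1$ satisfy \eqref{functor-eq}. By strict unitality, $f$ is unital. So $f$ defines a dg-functor from $\cA_m$ to the dg-category of the complexes $M(Z)$.

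Identify $M(O)$ with $\cH_+$ using the generators $B_i$. The module $M(P_i)$ is free over $R[[t_i]]$ on $\id_{P_i}$ and $Y_i$, and by strict unitality its differential is $\id_{P_i}\mapsto-t_iY_i$. Identify it with $[t_iR[[t_i]]\hookrightarrow R[[t_i]]]$ by sending these generators to $-t_i$ and $1$. Then the object $P_i$ of $\cB$ is $M(P_i)\oplus N_i$, with $N_i$ contractible. The formulas
$$f(A_i)(B_i)\equiv Y_i\pmod{t_i},\qquad f(B_i)(\id_{P_i})=-B_i$$
show that $f(A_i)$ and $f(B_i)$ are cohomologous to $\alpha_i$ and $\beta_i$.

It remains to add the summands $N_i$. All morphism complexes between $0,N_1,\ldots,N_g$ are acyclic. Since $\cA_m$ is semi-free, we can define a dg-functor with $O\mapsto0$ and $P_i\mapsto N_i$ one generator at a time. Let $\phi$ be the direct sum of the two dg-functors.
\end{proof}

\subsection{The affine part}\label{affine-sec}

Let $\cQ_m=\cA_m\langle\xi_1,\ldots,\xi_g\rangle$ be obtained by freely adjoining to $\cA_m$ morphisms $\xi_i:P_i\to P_i$ of degree $-1$ with $d\xi_i=\id$. All its morphism complexes are acyclic, except for
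$$L=\cQ_m(O,O).$$
Let $L_n\subset L$ be the span of the products containing at most $n$ letters $\xi$. In particular, $L_0=\cA_m(O,O)$. We give $W_m:=H^*(L)$ and $H^*(L/L_0)$ the induced filtrations, and we set $u_i=B_i\xi_iA_i$.

\begin{lem}\label{quotient-lem}
Both $W_m$ and $H^*(L/L_0)$ are concentrated in degree $0$. The module $\gr H^*(L/L_0)$ has the basis $u_i^n$, $n\ge1$, and $\gr W_m=\Gamma$ as a graded algebra. Up to isomorphism, $W_m$ with its filtration and this identification depends only on the gauge class of $m$.
\end{lem}

\begin{proof}
The filtrations of $L$ and $L/L_0$ are exhaustive and bounded below, so their spectral sequences converge \cite[Thm.\ 5.5.1]{We}. The one for $L$ is multiplicative. Up to a shift, $L_n/L_{n-1}$ is a sum of tensor products of $n+1$ morphism complexes of $\cA_m$. So by Lemma \ref{standard-lem}(ii), the first page for $L$ is the dg-algebra $E\langle\xi_1,\ldots,\xi_g\rangle(O,O)$. The first page for $L/L_0$ is its quotient by $E(O,O)$. Since $E(P_i,P_j)=0$ for $i\ne j$, this quotient has the basis
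$$B_i\,\xi_i^{k_1}\,Y_i\,\xi_i^{k_2}\,Y_i\cdots Y_i\,\xi_i^{k_n}A_i,\qquad n\ge1,\quad k_1,\ldots,k_n\ge1.$$

We have $d\xi^k=\xi^{k-1}$ for odd $k$ and $d\xi^k=0$ for even $k$. Terms in which an exponent drops to zero vanish in the quotient, because $B_iY_i=Y_iY_i=Y_iA_i=0$ and $B_iA_i\in E(O,O)$. Hence, for fixed $i$ and $n$, these words span the $n$th tensor power of the complex $(R\langle\xi\rangle/R)[-1]$. But $R\langle\xi\rangle/R$ is the direct sum of $R\xi$ and the contractible complexes $[R\xi^{2k+1}\to R\xi^{2k}]$, $k\ge1$. So the second page for $L/L_0$ has a basis formed by the words with all $k_j=1$. These are the powers $u_i^n$, $n\ge 1$.

For $L$ the only change is that $E(O,O)=R\oplus\bigoplus_iRX_i$ is added, with $du_i=-X_i$. Since $u_iu_j=0$ for $i\ne j$, the second page for $L$ is the algebra $\Gamma$. Both second pages lie in cohomological degree $0$, so there are no further differentials.

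Finally, an isomorphism of models $\cA_m\simeq\cA_{m'}$ extends to $\cQ_m\simeq\cQ_{m'}$ and induces the identity on the first page.
\end{proof}

Now we compare the two pieces.

\begin{prop}\label{main-prop}
Let $\phi:\cA_m\to\cB$ be any dg-functor inducing $\rho$. Extend it to $\psi:\cQ_m\to\cD$ by setting $\psi(\xi_i)=\kappa_i$.

\noindent
(i) The algebra $W_m$ is commutative, and $\psi$ induces an isomorphism of marked algebras from $W_m$ to a non-special subalgebra of $\cH$.

\noindent
(ii) The dg-functor $\cA_m\to\cB\times^h_{\cD}\cQ_m$, $a\mapsto(\phi(a),a,0)$, is a quasi-isomorphism.
\end{prop}

\begin{proof}
Since $t\kappa_i$ belongs to $\cB$, we have $\psi(L_n)\subset t^{-n}\cH_+$. Thus $\psi:L\to\cH$ is a homomorphism of filtered dg-algebras, where $\cH$ has zero differential. Since $\phi$ induces $\rho$, it sends cocycles representing $A_i$ and $B_i$ to multiplications by elements of $1+\pi_i\cH_+$ and $\pi_i^{-1}+\cH_+$. The product of two such elements is congruent to $t_i^{-1}$ modulo $\cH_+$. Hence the induced map of spectral sequences sends
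$$u_i^n\ \longmapsto\ t_i^{-n}\in t^{-n}\cH_+/t^{-n+1}\cH_+,\qquad n\ge1.$$

(i) By Lemma \ref{quotient-lem}, the map $\gr W_m\to\gr\cH$ is injective. Its image is $R$ in degree $0$, zero in degree $1$, and everything in higher degrees. So $W_m$ embeds into $\cH$ as a non-special subalgebra, with the induced filtration and marking. In particular, $W_m$ is commutative.

(ii) We must show that for every pair of objects the square
$$\begin{array}{ccc}
\cA_m&\hookrightarrow&\cQ_m\\
{\scriptstyle\phi}\downarrow\ &&\ \downarrow{\scriptstyle\psi}\\
\cB&\hookrightarrow&\cD
\end{array}$$
has acyclic total complex. For the pair $(O,O)$ this means that $L/L_0\to\cH/\cH_+$ is a quasi-isomorphism. This holds because, by Lemma \ref{quotient-lem}, the map $\gr H^*(L/L_0)\to\gr(\cH/\cH_+)$ takes a basis to a basis. For any other pair, $\phi$ is a quasi-isomorphism and both complexes on the right are acyclic.
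\end{proof}

\subsection{Proof of Theorem A}

By Propositions \ref{curves-prop}(i) and \ref{affine-prop}, $\Ut$ is an affine scheme of finite type over $\Z[1/6]$. It is a $\Gm^g$-torsor over $\Ug$, so $\Ug$ is the quotient stack. This proves (i).

By Lemma \ref{formal-lem} and Proposition \ref{main-prop}(i), $W_m$ is a marked algebra for every $m$. Let $C_m\in\Ut(R)$ be the corresponding curve. By Lemma \ref{quotient-lem}, its isomorphism class depends only on the gauge class of $m$. We show that $m\mapsto C_m$ is inverse to $a_\infty$.

Start with $m$. Choose $\phi$ by Lemma \ref{formal-lem} and put $W=\psi(W_m)\subset\cH$. By Proposition \ref{curves-prop}(ii), $W$ is the algebra of Laurent expansions for $C_m$ in some formal parameters, so $a_\infty(C_m)=[\cK_W]$. Proposition \ref{main-prop} and Lemma \ref{truncation-lem} give a chain of quasi-isomorphisms
$$\cA_m\to\cB\times^h_{\cD}\cQ_m\simeq\cK_W$$
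commuting with the functors to $\cB$. Since $\phi$ induces $\rho$, the resulting identification $E\simeq H^*\cK_W$ is the one of Section \ref{cech-sec}. Hence $a_\infty(C_m)=[\cA_m]$, which is the class of $m$.

Now start with a curve $C$, and put $W=\cO(U)\subset\cH$. By Lemma \ref{standard-lem}, there are a representative $m$ of $a_\infty(C)$ and a dg-functor $\Phi:\cA_m\to\cK_W$ inducing the identity on $E$. Its first component $\phi:\cA_m\to\cB$ induces $\rho$. The rule $\xi_i\mapsto(\kappa_i,\kappa_i,0)$ extends $\Phi$ to a dg-functor
$$\cQ_m\to\cD\times^h_{\cD}\cD_W$$
whose first component is $\psi$. In the target, the closed endomorphisms of $O$ of degree $0$ are the triples $(w,w,0)$ with $w\in W$. Therefore $\psi(W_m)\subset W$. Both subalgebras are non-special, so they are equal. By Proposition \ref{main-prop}(i), $W_m\simeq W$ as marked algebras, and so $C_m\simeq C$. This proves (ii).

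The last assertion follows from (i) and (ii), since $a_\infty$ is compatible with base change. \qed

\section*{Appendix: Proof of Lemma \ref{standard-lem}}

For a map $h:\BarE\to\cA$ put $\partial h=dh-(-1)^{\deg h}hb$. This is a derivation of the convolution product. For a unital map $f$ put $\Theta=\partial f+f*f$, which is the left side of \eqref{functor-eq}. We use two observations, neither of which requires $b^2=0$ or $d^2=0$.

First, the Leibniz rule gives
\begin{equation}\label{bianchi-eq}
\partial\Theta+f*\Theta-\Theta*f=d^2f-fb^2.\tag{A.1}
\end{equation}

Second, $\Theta$ vanishes on degenerate words. This is clear in length $1$. For a longer word at most two terms survive, and they have opposite signs. If the identity is in the interior, they come from multiplying it by its two neighbors via $b_2$. If it is at an end, one term comes from $b_2$ and the other from $f*f$.

\medskip\noindent
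{\it Existence in (i).} Let $f_1$ send the basis of $E$ to representing cocycles, with identities going to identities. Suppose that the components $b_k,f_k$ with $k<n$ are chosen so that $\Theta$ and $b^2$ vanish on words of length $<n$. On words of length $n$, the coderivation $b^2$ takes values in $E[1]$ and does not involve $b_n$, and \eqref{bianchi-eq} reads $d\Theta=-f_1b^2$. Since $f_1$ is injective on cohomology, we get $b^2=0$ and $d\Theta=0$ in length $n$.

The components $b_n$ and $f_n$ enter $\Theta$ in this length only through $f_1b_n+df_n$. So we can choose their values on each nondegenerate word to make $\Theta$ vanish. For $n=2$ the prescribed $b_2$ works, because $H^*\cA=E$ as a category.

\medskip\noindent
{\it Uniqueness in (i).} Let $(b,f)$ and $(b',f')$ be two solutions whose components agree in lengths $<n$, where $n\ge1$. Subtracting their equations in length $n$ gives $d(f'_n-f_n)=f_1(b_n-b'_n)$. Hence $b_n=b'_n$, and
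$$f'_n-f_n=f_1c-dh$$
for some maps $c:\BarE\to E[1]$ and $h:\BarE\to\cA$ of degree $0$, supported on nondegenerate words of length $n$. For $n=1$ we have $c=0$.

Let $\sigma$ be the gauge transformation with components $\id$ and $c$. Replace $(b,f)$ by $(\sigma^{-1}b\sigma,f\sigma)$, and then replace $f$ by
$$\tilde f=\bigl((1+h)*f-\partial h\bigr)*(1+h)^{-1},$$
where $1$ is a unit adjoined to the convolution algebra. The latter operation conjugates $\partial+f$ by $1+h$, so it preserves \eqref{functor-eq}. It also preserves unitality, by induction on length in the equation $\tilde f=f+h*f-\tilde f*h-\partial h$, with the same cancellations as above.

After these changes the two solutions agree in lengths $\le n$. Since $\sigma$ is the identity on words of length $<n$, the product of the successive transformations $\sigma$ converges. It is a gauge equivalence between $b$ and $b'$.

\medskip\noindent
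{\it Proof of (ii).} Let $\cA_m$ be the free graded category on symbols $f(w)$, one for each nondegenerate word $w$. Extend $f$ to a unital map, and define a derivation $d$ on the generators by \eqref{functor-eq}. Then $\Theta=0$ on all words, and \eqref{bianchi-eq} gives $d^2=0$. The universal property holds by construction. Since $df(w)$ involves only shorter words, $\cA_m$ is semi-free.

Filter $\cA_m$ by the total number of letters. The part with at most one letter is $E$, with zero differential. For $n\ge2$, the $n$th graded piece is a direct sum of complexes indexed by the nondegenerate words $w$ of length $n$. The complex for $w$ is spanned by the ways of cutting $w$ into subwords, and its differential adds one cut. Adding the cut after the first letter exhibits this complex as the cone of an isomorphism, so it is contractible. A degreewise split extension of complexes with contractible quotient splits. Hence each morphism complex of $\cA_m$ is the direct sum of its part in $E$ and of contractible complexes. \qed

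\end{document}
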